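\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{acorollary}[atheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\Pa}{\mathcal P}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\Hb}{\mathcal H}
\newcommand{\Sh}{\mathbb S}
\newcommand{\1}{\mathbf 1}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title[Commutators of Haar shifts without doubling]{Commutators of Haar Shifts Without Doubling: Two Weights, Compactness, and the Sharp Class of Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

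\begin{document}
\begin{abstract}
We characterize boundedness and compactness of the commutator $[T,b]$ between two weighted $L^p$ spaces, where $T$ is a non-degenerate Haar shift of any positive complexity on the line and the underlying measure $\mu$ need not be doubling. This extends the characterization of D'Emilio, Lin, Wagner and Wick for the dyadic Hilbert transform, and settles their question on the Petermichl shift for balanced measures. On $L^2(\mu)$ no regularity of $\mu$ is needed. For $p\ne2$ we determine exactly the measures for which the unweighted characterization holds.
\end{abstract}
\maketitle

\section{Introduction}

The theorem of Coifman, Rochberg and Weiss \cite{CRW} identifies BMO as the space of symbols of bounded commutators, and Bloom \cite{Bl} found its two-weight form. For dyadic operators and non-doubling measures the picture is different. Martingale BMO is too small in general, and the correct class of symbols can depend on $p$. This class was recently identified for one operator, the dyadic Hilbert transform, by D'Emilio, Lin, Wagner and Wick \cite{DLWW}. Three questions remain, the first two of which come from the final remarks of that paper.
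\begin{enumerate}
\item Which symbols give a bounded commutator with the Petermichl shift, or with a general Haar shift?
\item What are the analogues of Bloom's BMO and of VMO?
\item How much regularity of the measure does such a characterization require?
\end{enumerate}
We address all three on the real line.

\subsection*{The Nonhomogeneous Setting}
Let $\D$ be the standard dyadic intervals. Throughout, $\mu$ is a Borel measure with $0<\mu(Q)<\infty$ for all $Q\in\D$, and both half-lines have infinite measure. Atoms are allowed. We write $\ang{f,g}=\int fg\,d\mu$, $\ang f_Q=\mu(Q)^{-1}\int_Qf\,d\mu$, and
\[
h_Q=\sqrt{m(Q)}\Big(\frac{\1_{Q_+}}{\mu(Q_+)}-\frac{\1_{Q_-}}{\mu(Q_-)}\Big),\qquad m(Q)=\frac{\mu(Q_+)\mu(Q_-)}{\mu(Q)},
\]
where $Q_-,Q_+$ are the left and right children. The $k$-th ancestor of $Q$ is $Q^{(k)}$, and $\widehat Q=Q^{(1)}$. Also $\D_k(Q)=\{R:R^{(k)}=Q\}$ and $\D(Q)=\bigcup_{k\ge0}\D_k(Q)$. For locally integrable $b$ put
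\[
\|b\|_{\bmo_p}=\sup_{Q\in\D}\ang{|b-\ang b_Q|^p}_Q^{1/p},\qquad c_Q(b)=\ang{b,h_Q^2}.
\]
The measure is \emph{balanced} if $m(Q)\sim m(\widehat Q)$ for all $Q$, and \emph{sibling balanced} if $m(Q_-)\sim m(Q_+)$ for all $Q$.

Treil \cite{Tr} showed that $\bmo_p$ governs the paraproduct on $L^p(\mu)$, and studied commutators of martingale transforms. The $L^p$ theory of Haar shifts is due to L\'opez-S\'anchez, Martell and Parcet \cite{LSMP}; for the weighted theory see \cite{CPW,BBDPW,GL}. Commutators of general shifts with martingale BMO symbols are bounded when $\mu$ is balanced \cite{BCAPW}, and \cite{DLWW} extends the weighted form of this upper bound to the balanced $A_p$ class.

\subsection*{Two Dyadic Models}
The dyadic Hilbert transform and the Petermichl shift \cite{Pe} are given by
\[
\Hb h_{Q_\pm}=\pm h_{Q_\mp},\qquad \Sh h_Q=h_{Q_-}-h_{Q_+}.
\]
Let $\alpha(p)=\max(p,p')$. For sibling balanced $\mu$, \cite[Theorem D]{DLWW} states that $[\Hb,b]$ is bounded on $L^p(\mu)$ if and only if $b\in\bmo_{\alpha(p)}$ and $\sup_Q|c_{Q_-}(b)-c_{Q_+}(b)|<\infty$. The necessity proof builds on \cite{BCAPW}. It uses that $\Hb^2=-I$, that $\Hb^*=-\Hb$, and that $\Hb\1_Q$ vanishes on $\widehat Q$. None of these properties holds for $\Sh$. For Lebesgue measure, lower bounds for commutators with $\Hb$, including Bloom-type ones, appear in \cite{DKPS}.

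\subsection{Main Contributions}
A \emph{Haar shift} of complexity $(s,t)$ is an operator
\[
Tf=\sum_{Q\in\D}\ \sum_{J\in\D_s(Q),\,K\in\D_t(Q)}a_{JK}\ang{f,h_J}h_K,\qquad |a_{JK}|\le1.
\]
Its transpose $T^*$ has complexity $(t,s)$. Let $\Pa=\{(J,K):a_{JK}\ne0\}$.

\begin{definition}
A pair in $\D_s(Q)\times\D_t(Q)$ is \emph{crossing} if no child of $Q$ contains both of its intervals. The shift $T$ is \emph{non-degenerate} if $(s,t)\ne(0,0)$, every crossing pair lies in $\Pa$, and $\delta:=\inf_\Pa|a_{JK}|>0$.
\end{definition}

This covers $\Hb$, $\Sh$, $\Sh^*$, and every shift of positive complexity whose coefficients are all bounded below. Complexity $(0,0)$ must be excluded, since it contains the identity.

Let $1<p<\infty$. For a weight $w$ write $w(S)=\int_Sw\,d\mu$ and $w'=w^{1-p'}$, and let $\|\cdot\|_{p,w}$ be the norm of $L^p(w)=L^p(w\,d\mu)$. We say $w\in A_p$ if $\sup_Q\ang w_Q\ang{w'}_Q^{p-1}<\infty$. Given $u,v\in A_p$, set $\nu=(u/v)^{1/p}$ and
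\[
O_Q=\frac{\|(b-\ang b_Q)\1_Q\|_{p,v}}{u(Q)^{1/p}},\qquad
O^*_Q=\frac{\|(b-\ang b_Q)\1_Q\|_{p',u'}}{v'(Q)^{1/p'}},\qquad
\beta_{JK}=\frac{|c_J(b)-c_K(b)|}{c_J(\nu)+c_K(\nu)}.
\]
For Lebesgue measure, each of the first two suprema is an equivalent norm on Bloom's BMO \cite{HLW}.

\begin{atheorem}[Two-weight characterization]\label{A}
Let $T$ be a non-degenerate Haar shift, $1<p<\infty$, and $u,v\in A_p$. Assume that
\begin{equation}\label{H}\tag{H}
T\text{ and }T^*\text{ are bounded on }L^p(u)\text{ and on }L^p(v).
\end{equation}
Then for every locally integrable $b$,
\[
\|[T,b]\|_{L^p(u)\to L^p(v)}\sim\sup_QO_Q+\sup_QO_Q^*+\sup_{(J,K)\in\Pa}\beta_{JK}.
\]
The constants depend only on $p,s,t,\delta$, the $A_p$ characteristics, and the norms in \eqref{H}.
\end{atheorem}

For atomless $\mu$, \eqref{H} holds for every shift if $\mu$ is balanced and $u,v$ lie in the balanced class $A_p^b$ \cite{CPW,BBDPW}. It holds for $\Hb$ if $\mu$ is sibling balanced and $u,v\in A_p^{sib}$ \cite{BCAPW}. So for these weights and non-degenerate shifts on the line, Theorem \ref{A} replaces the sufficient condition $b\in\mathrm{BMO}$ of \cite{DLWW} by a necessary and sufficient one.

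\begin{atheorem}[Compactness]\label{B}
In Theorem \ref{A}, let $\mu$ be atomless. Then $[T,b]:L^p(u)\to L^p(v)$ is compact if and only if $(O_Q)\in c_0(\D)$, $(O_Q^*)\in c_0(\D)$ and $(\beta_{JK})\in c_0(\Pa)$.
\end{atheorem}

Without weights, the conclusion of Theorem \ref{A} reads
\begin{equation}\label{formula}
\|[T,b]\|_{L^p(\mu)\to L^p(\mu)}\sim\|b\|_{\bmo_{\alpha(p)}}+\sup_{(J,K)\in\Pa}|c_J(b)-c_K(b)|\qquad\text{for all }b.
\end{equation}
One might hope that this holds for every measure. That is true only for $p=2$.

\begin{atheorem}[The sharp class of measures]\label{C}
Let $T$ be a non-degenerate Haar shift. If $p=2$, then \eqref{formula} holds for every $\mu$. If $p\ne2$, the following are equivalent:
\begin{enumerate}
\item $m(J)\sim m(K)$ for all $(J,K)\in\Pa$;
\item $T$ and $T^*$ are bounded on $L^p(\mu)$;
\item \eqref{formula} holds.
\end{enumerate}
\end{atheorem}

For $T=\Hb$ this recovers the theorem of \cite{DLWW} and removes its hypothesis when $p=2$. It also shows that for $p\ne2$ the hypothesis is necessary for \eqref{formula}.

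\begin{acorollary}[The Petermichl shift]\label{Dcor}
The equivalence
\[
\|[\Sh,b]\|_{L^p(\mu)\to L^p(\mu)}\sim\|b\|_{\bmo_{\alpha(p)}}+\sup_Q|c_Q(b)-c_{\widehat Q}(b)|
\]
holds for all $b$ if and only if $p=2$ or $\mu$ is balanced. If $\mu$ is balanced, it holds with any non-degenerate shift in place of $\Sh$. In particular, all these shifts then have the same class of symbols as $\Hb$.
\end{acorollary}

The assumption on $T^*$ cannot be dropped even qualitatively. Proposition \ref{ex2} gives a measure and a symbol $b\notin\bmo_1$ for which $\Sh$ and $[\Sh,b]$ are both bounded on $L^p(\mu)$ for all $1<p<2$.

\subsection*{Paper Organization}
Section \ref{s2} proves a two-weight paraproduct estimate and the upper bound. Section \ref{s3} contains the lower bounds, which are the main new step, and completes Theorems \ref{A} and \ref{B}. Section \ref{s4} proves Theorem \ref{C} and Corollary \ref{Dcor} and gives two examples.

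\section{Paraproducts and upper bounds}\label{s2}

Label the children of $Q$ as $Q^\flat,Q^\sharp$ so that $\mu(Q^\flat)\le\mu(Q^\sharp)$. Then $\frac12\mu(Q^\flat)\le m(Q)\le\mu(Q^\flat)$, and
\begin{equation}\label{cQ}
c_Q(b)=\frac{\mu(Q^\sharp)}{\mu(Q)}\ang b_{Q^\flat}+\frac{\mu(Q^\flat)}{\mu(Q)}\ang b_{Q^\sharp}=\ang b_{Q^\flat}+\ang b_{Q^\sharp}-\ang b_Q.
\end{equation}
We write $\Delta_Qf=\ang{f,h_Q}h_Q$, and recall that $|\ang{f,h_Q}|=\sqrt{m(Q)}\,|\ang f_{Q^\flat}-\ang f_{Q^\sharp}|$. For $w\in A_p$, H\"older's inequality gives $w(Q)^{1/p}w'(Q)^{1/p'}\sim\mu(Q)$ and
\begin{equation}\label{Ap}
\ang{|f|}_Q^p\,w(Q)\lesssim\int_Q|f|^pw\,d\mu,\qquad \Big(\frac{\mu(S)}{\mu(Q)}\Big)^pw(Q)\lesssim w(S)\quad(S\subset Q).
\end{equation}
The following result needs no doubling.

\begin{theorem}[\cite{TT,TTV,La}]\label{known}
Let $w\in A_p$. The dyadic maximal operator $Mf=\sup_Q\ang{|f|}_Q\1_Q$ and the Haar multipliers $\sum_Q\epsilon_Q\Delta_Q$, $|\epsilon_Q|\le1$, are bounded on $L^p(w)$. The bounds depend only on $p$ and the $A_p$ characteristic.
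\end{theorem}

Let $\V$ be the linear span of the Haar functions. It is dense in $L^p(w)$, by martingale convergence with $Mf$ as dominating function. Haar shifts preserve $\V$, so for locally integrable $b$ we can define
\[
\ang{[T,b]f,g}=\ang{bf,T^*g}-\ang{b\,Tf,g},\qquad f,g\in\V.
\]
Boundedness of $[T,b]$ means boundedness of this form. Since $[T,b]^*=-[T^*,b]$, our statements are invariant under the \emph{duality}
\[
(T,p,u,v)\longmapsto(T^*,p',v',u').
\]
It preserves \eqref{H}, $\nu$ and $\beta$, and it exchanges $O_Q$ with $O_Q^*$.

\begin{lemma}\label{basic}
Let $u,v,w\in A_p$ and $Q\in\D$.
\begin{enumerate}
\item $\|h_Q\|_{p,w}\sim m(Q)^{-1/2}w(Q^\flat)^{1/p}$ and $\|h_Q\|_{p,w}\|h_Q\|_{p',w'}\sim1$.
\item $\ang\nu_Q\sim(u(Q)/v(Q))^{1/p}$ and $c_Q(\nu)\sim\ang\nu_{Q^\flat}\sim\|h_Q\|_{p,u}\|h_Q\|_{p',v'}$.
\item For $S\subset Q$, $\ \mu(Q)^{-1}\int_S|b-\ang b_Q|\,d\mu\lesssim O_Q^*\,(u(S)/v(Q))^{1/p}$.
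\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{Ap}, $w(Q^\sharp)\mu(Q^\sharp)^{-p}\lesssim w(Q^\flat)\mu(Q^\flat)^{-p}$, so $Q^\flat$ gives the main contribution to the norm. The second claim follows from the $A_p$ condition on $Q^\flat$.

(2) Since $\nu=u^{1/p}(v')^{1/p'}$ and $\nu^{-1}=v^{1/p}(u')^{1/p'}$,
\[
\frac{\mu(Q)}{v(Q)^{1/p}u'(Q)^{1/p'}}\le\frac1{\ang{\nu^{-1}}_Q}\le\ang\nu_Q\le\frac{u(Q)^{1/p}v'(Q)^{1/p'}}{\mu(Q)},
\]
and both ends are comparable to $(u(Q)/v(Q))^{1/p}$. By \eqref{cQ}, H\"older's inequality and (1),
\[
\tfrac12\ang\nu_{Q^\flat}\le c_Q(\nu)\le\|h_Q\|_{p,u}\|h_Q\|_{p',v'}\sim(u(Q^\flat)/v(Q^\flat))^{1/p}.
\]

(3) By H\"older's inequality, the integral is at most $O_Q^*\,v'(Q)^{1/p'}u(S)^{1/p}$.
\end{proof}

\begin{lemma}\label{schur}
Let $w\in A_p$, and let $T_\epsilon$ be obtained from a Haar shift $T$ by replacing $a_{JK}$ with $\epsilon_{JK}a_{JK}$. Then $\|T_\epsilon\|_{L^p(w)\to L^p(w)}\lesssim\sup|\epsilon_{JK}|\,\|T\|_{L^p(w)\to L^p(w)}$.
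\end{lemma}

\begin{proof}
Split the pairs into $2^{s+t}$ classes $\{(J(Q),K(Q))\}_{Q\in\D}$ according to the positions of $J$ and $K$ in $Q$. The part of $T_\epsilon$ given by one class is
\[
\Big(\sum_Q\epsilon_{J(Q)K(Q)}\Delta_{K(Q)}\Big)\,T\,\Big(\sum_Q\Delta_{J(Q)}\Big).
\]
Now apply Theorem \ref{known}.
\end{proof}

For $F$ in a family $\F\subset\D$, the \emph{$\F$-children} of $F$ are the maximal members of $\F$ strictly inside $F$. Let $G_F$ be the part of $F$ that they do not cover. We call $\F$ \emph{sparse} if $\mu(G_F)\ge\frac12\mu(F)$ for all $F\in\F$. The sets $G_F$ are disjoint, and $w(F)\lesssim w(G_F)$ for $w\in A_p$ by \eqref{Ap}. The next lemma is known; see \cite{HH}.

\begin{lemma}\label{pyth}
Let $\F$ be sparse and $w\in A_p$. If each $g_F$ is supported in $F$ and is constant on every $\F$-child of $F$, then $\|\sum_F|g_F|\|_{p,w}^p\lesssim\sum_F\|g_F\|_{p,w}^p$.
\end{lemma}

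\begin{proof}
Let $\varphi\ge0$ have norm one in $L^{p'}(w)$. Let $\varphi_F$ equal $\varphi$ on $G_F$, its $w\,d\mu$-average on each $\F$-child of $F$, and $0$ off $F$. Then $\int|g_F|\varphi w\,d\mu=\int|g_F|\varphi_Fw\,d\mu$. With $M^w$ the dyadic maximal operator of the measure $w\,d\mu$, Doob's inequality gives
\[
\sum_F\|\varphi_F\|_{p',w}^{p'}\lesssim1+\sum_F\int_{G_F}(M^w\varphi)^{p'}w\,d\mu\lesssim1 .
\]
H\"older's inequality finishes the proof.
\end{proof}

The paraproduct is $\Pi_bf=\sum_R\ang f_R\Delta_Rb$. The next estimate adapts Treil's unweighted theorem \cite{Tr}. See \cite{LT} for general two-weight testing conditions and \cite{HO} for unweighted compactness.

\begin{proposition}\label{para}
For $u,v\in A_p$ and every finite $\mathcal R\subset\D$,
\[
\Big\|\sum_{R\in\mathcal R}\ang f_R\Delta_Rb\Big\|_{p,v}\lesssim\max_{Q\in\mathcal R}O_Q\ \|f\|_{p,u}.
\]
Hence $\|\Pi_b\|_{L^p(u)\to L^p(v)}\lesssim\sup_QO_Q$, and $\Pi_b$ is compact if $(O_Q)\in c_0(\D)$.
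\end{proposition}

\begin{proof}
Treating the half-lines separately, assume $\mathcal R\subset\D(Q_0)$, and put $O=\max_{\mathcal R}O_Q$. Starting from $Q_0$, build a sparse family $\F$ in which the children of $F$ are the maximal $F'\subsetneq F$ with $\ang{|f|}_{F'}>2\ang{|f|}_F$.

Let $g_F$ be the sum of $\ang f_R\Delta_Rb$ over those $R\in\mathcal R$ whose smallest containing member of $\F$ is $F$. It is supported in $F$ and constant on the $\F$-children of $F$. It is also the image, under a Haar multiplier with coefficients at most $2\ang{|f|}_F$, of the function $\sum_Q(b-\ang b_Q)\1_Q$, where $Q$ runs over the maximal members of $\mathcal R\cap\D(F)$. Thus $\|g_F\|_{p,v}^p\lesssim O^p\ang{|f|}_F^p\,u(F)$. By Lemma \ref{pyth},
\[
\Big\|\sum_Fg_F\Big\|_{p,v}^p\lesssim O^p\sum_F\ang{|f|}_F^p\,u(G_F)\le O^p\|Mf\|_{p,u}^p\lesssim O^p\|f\|_{p,u}^p.
\]
If $(O_Q)\in c_0$, the estimate shows that $\Pi_b$ is a norm limit of finite rank operators.
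\end{proof}

Let $\Lambda_b=\sum_Qc_Q(b)\Delta_Q$. As in \cite{Tr,DLWW}, we use the decomposition
\begin{equation}\label{dec}
\ang{bf,g}=\ang{\Pi_bf,g}+\ang{f,\Pi_bg}+\ang{\Lambda_bf,g},\qquad f,g\in\V,
\end{equation}
which is checked directly on pairs of Haar functions. Note that $[T,\Lambda_b]$ is the shift with coefficients $a_{JK}(c_J(b)-c_K(b))$.

\begin{proposition}\label{upper}
Let $u,v\in A_p$, and let $T$ be any Haar shift bounded on $L^p(u)$ and $L^p(v)$. In the norm of operators from $L^p(u)$ to $L^p(v)$,
\[
\|[T,b]\|\lesssim\sup_QO_Q+\sup_QO_Q^*+\|[T,\Lambda_b]\|,\qquad \|[T,\Lambda_b]\|\lesssim\sup_\Pa\beta_{JK}.
\]
If $(O_Q)$, $(O_Q^*)$ and $(\beta_{JK})$ belong to $c_0$, then $[T,b]$ is compact.
\end{proposition}

\begin{proof}
By \eqref{dec}, $[T,b]=[T,\Pi_b]+[T,\Pi_b^*]+[T,\Lambda_b]$. Proposition \ref{para} and its dual form handle the first two terms.

For the third term, we first show that $\Lambda_\nu:L^p(u)\to L^p(v)$ is bounded. Multiplication by $\nu$ is an isometry between these spaces. The symbol $\nu$ has $O_Q\lesssim1$, because $\nu^pv=u$ and by Lemma \ref{basic}(2). By duality it also has $O_Q^*\lesssim1$. So \eqref{dec} with $b=\nu$ gives the claim. Now
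\[
[T,\Lambda_b]=T_\epsilon\Lambda_\nu+\Lambda_\nu T_\epsilon,\qquad\epsilon_{JK}=\frac{c_J(b)-c_K(b)}{c_J(\nu)+c_K(\nu)},
\]
and Lemma \ref{schur} applies. If $\beta\in c_0$, the same lemma makes $T_\epsilon$ a norm limit of finite rank operators.
\end{proof}

\section{Lower bounds and compactness}\label{s3}

In this section the hypotheses of Theorem \ref{A} hold, and $C=[T,b]:L^p(u)\to L^p(v)$ is bounded. By \emph{the compact case} we mean that, in addition, $C$ is compact and $\mu$ is atomless. We write $Q\to\infty$ when $Q$ leaves every finite subset of $\D$. A bounded family in $L^p(u)$ tends weakly to zero as soon as each of its Haar coefficients tends to zero.

\subsection{The coefficient condition}
For $(J,K)\in\Pa$ we have $\Delta_KTh_J=a_{JK}h_K$ and $\Delta_JT^*h_K=a_{JK}h_J$. So \eqref{H} and Lemma \ref{basic}(1) give
\begin{equation}\label{hh}
\|h_J\|_{p,v}\sim\|h_K\|_{p,v},\qquad\|h_J\|_{p',v'}\sim\|h_K\|_{p',v'}.
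\end{equation}
Intervals of one generation are disjoint, so $h_J\,T^*h_K=a_{JK}h_J^2$ and $h_K\,Th_J=a_{JK}h_K^2$. Therefore
\begin{equation}\label{entry}
\ang{[T,b]h_J,h_K}=a_{JK}\big(c_J(b)-c_K(b)\big).
\end{equation}

\begin{lemma}\label{beta}
We have $\sup_\Pa\beta_{JK}\lesssim\|C\|$. In the compact case, $\beta\in c_0(\Pa)$.
\end{lemma}

\begin{proof}
By \eqref{entry}, \eqref{hh} and Lemma \ref{basic}(2),
\[
|c_J(b)-c_K(b)|\lesssim\|Ch_J\|_{p,v}\|h_J\|_{p',v'}\sim c_J(\nu)\,\frac{\|Ch_J\|_{p,v}}{\|h_J\|_{p,u}}.
\]
The functions $h_J/\|h_J\|_{p,u}$ tend weakly to zero as $J\to\infty$.
\end{proof}

\subsection{Testing away from an interval}
Given $Q$, let $n\ge1$ be minimal with $\mu(Q^{(n)})\ge2\mu(Q)$, and set
\[
\phi_Q=\1_Q-\frac{\mu(Q)}{\mu(Q^{(n)})}\1_{Q^{(n)}}=\sum_{i=1}^n\ang{\1_Q,h_{Q^{(i)}}}h_{Q^{(i)}}\in\V.
\]
On $Q$ this function equals a constant $\gamma\in[\frac12,1]$, and $\|\phi_Q\|_{p,u}\lesssim u(Q)^{1/p}$ by \eqref{Ap}. If $\mu$ is atomless, then
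\begin{equation}\label{weak}
u(Q)^{-1/p}\phi_Q\to0\quad\text{weakly in }L^p(u)\text{ as }Q\to\infty.
\end{equation}
Indeed, for fixed $R$ the coefficient $\ang{\phi_Q,h_R}$ vanishes unless $Q\subsetneq R$. In that case its modulus is at most $\|h_R\|_\infty u(Q)^{1/p}u'(Q)^{1/p'}$, and $u'(Q)\to0$ because $u'd\mu$ is finite and atomless on $R$.

Without doubling, $n$ can be arbitrarily large. We therefore use one Haar function for each of the $n$ ancestors.

\begin{lemma}\label{off}
If $s\ge1$, then $\sup_QO_Q\lesssim\|C\|$. In the compact case, $(O_Q)\in c_0(\D)$.
\end{lemma}

\begin{proof}
Fix $Q$ and put $K_i=Q^{(i)}$ for $1\le i\le n$. Since $s\ge1$, we can choose $J_i\in\D_s(Q^{(i+t)})$ disjoint from the child $Q^{(i+t-1)}$. The pair $(J_i,K_i)$ is crossing, so $|a_{J_iK_i}|\ge\delta$. Define
\[
f_Q=\sum_{i=1}^na_{J_iK_i}^{-1}\ang{\phi_Q,h_{K_i}}h_{J_i}.
\]
Then $f_Q=(T^*)_\epsilon\phi_Q$, where $\epsilon=a_{J_iK_i}^{-2}$ on the chosen pairs and $\epsilon=0$ otherwise. By \eqref{H} and Lemma \ref{schur}, $\|f_Q\|_{p,u}\lesssim u(Q)^{1/p}$.

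The only member of $\D_t(Q^{(i+t)})$ that meets $Q$ is $K_i$. Hence $Tf_Q=\phi_Q=\gamma$ on $Q$. Moreover $f_Q$ vanishes on $Q^{(t)}$, while $T^*h_R$ is supported in $Q^{(t)}$ for every $R\in\D(Q)$. Thus
\[
\ang{Cf_Q,h_R}=-\gamma\ang{b,h_R},\qquad R\in\D(Q).
\]
This means that $\gamma(b-\ang b_Q)=\ang{Cf_Q}_Q-Cf_Q$ a.e.\ on $Q$. By \eqref{Ap},
\[
O_Q\lesssim u(Q)^{-1/p}\|Cf_Q\|_{p,v}\lesssim\|C\|.
\]
Finally, $|\ang{f_Q,h_R}|\le\delta^{-1}\max\{|\ang{\phi_Q,h_K}|:K\in\D_t(R^{(s)})\}$ for every $R$. In the compact case, \eqref{weak} then shows that $u(Q)^{-1/p}f_Q\to0$ weakly, so $O_Q\to0$.
\end{proof}

\subsection{Shifts of complexity $(0,t)$}
Assume now that $s=0$ and $t\ge1$, as for $\Sh$. Lemma \ref{off} then applies only to $T^*$. Together with Lemma \ref{beta}, it gives
\begin{equation}\label{have}
\sup_QO_Q^*+\sup_\Pa\beta_{JK}\lesssim\|C\|,\qquad\text{and }(O_Q^*),\,\beta\in c_0\text{ in the compact case.}
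\end{equation}
There is no John--Nirenberg inequality that would take us from $O^*$ to $O$. The obstruction lies in the jumps of $b$ at the smaller children, which we measure by
\[
D_Q^p=\sup_{\mathcal J}\frac1{u(Q)}\sum_{J\in\mathcal J}\|\Delta_Jb\|_{p,v}^p.
\]
Here $\mathcal J$ ranges over the subfamilies of $\D(Q)$ for which the intervals $J^\flat$ are pairwise disjoint.

\begin{lemma}\label{jumps}
We have $\sup_QD_Q\lesssim\|C\|$. In the compact case, $(D_Q)\in c_0(\D)$.
\end{lemma}

\begin{proof}
For $J\in\D$ put $E=J^\flat$. Let $K=K(J)\in\D_t(J)$ be obtained from $E$ by passing $t-1$ times to the child of larger measure. Then $(J,K)\in\Pa$ and $\mu(K)\ge2^{1-t}\mu(E)$. Set
\[
\kappa_J=\beta_{JK}+O_J^*+O_E^*+O_K^*.
\]
By \eqref{have}, $\kappa_J\lesssim\|C\|$, and $\kappa\in c_0$ in the compact case.

\emph{Step 1: a single coefficient.} We claim that
\begin{equation}\label{single}
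\|\Delta_Kb\|_{p,v}\lesssim\kappa_J\,u(K)^{1/p}.
\end{equation}
By \eqref{cQ},
\[
\ang b_{K^\flat}-\ang b_{K^\sharp}=(c_K(b)-c_J(b))+(c_J(b)-\ang b_E)+(\ang b_E-\ang b_K)+2(\ang b_K-\ang b_{K^\sharp}).
\]
Also by \eqref{cQ}, $c_J(b)-\ang b_E=\ang b_{J^\sharp}-\ang b_J=-\mu(J^\sharp)^{-1}\int_E(b-\ang b_J)\,d\mu$. Lemma \ref{basic}(2) and (3) therefore give
\begin{align*}
|c_K(b)-c_J(b)|&\lesssim\beta_{JK}\big((u(K^\flat)/v(K^\flat))^{1/p}+(u(E)/v(E))^{1/p}\big),\\
|c_J(b)-\ang b_E|&\lesssim O_J^*\,(u(E)/v(J))^{1/p},\\
|\ang b_E-\ang b_K|&\lesssim O_E^*\,(u(E)/v(E))^{1/p},\\
|\ang b_K-\ang b_{K^\sharp}|&\lesssim O_K^*\,(u(K)/v(K))^{1/p}.
\end{align*}
Since $K^\flat\subset K\subset E\subset J$, each right side is $\lesssim\kappa_J(u(E)/v(K^\flat))^{1/p}$. By Lemma \ref{basic}(1), $\|\Delta_Kb\|_{p,v}\sim|\ang b_{K^\flat}-\ang b_{K^\sharp}|\,v(K^\flat)^{1/p}$, and $u(E)\lesssim u(K)$ by \eqref{Ap}. This proves \eqref{single}.

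\emph{Step 2: transfer from $K$ to $J$.} Let $J\in\D(Q)$. The function $T\phi_Q$ is a combination of Haar functions of intervals of length at least $2^{1-t}|Q|$, so it is constant on $K$. Since $T^*h_K=a_{JK}h_J$ and $\phi_Q=\gamma$ on $J$,
\[
\ang{C\phi_Q,h_K}=\gamma\,a_{JK}\ang{b,h_J}-\ang{T\phi_Q}_K\ang{b,h_K}.
\]
Solve for $\ang{b,h_J}$ and multiply by $\|h_J\|_{p,v}\sim\|h_K\|_{p,v}$. Lemma \ref{basic}(1) and \eqref{single} yield
\[
\|\Delta_Jb\|_{p,v}^p\lesssim\int_K|C\phi_Q|^pv\,d\mu+\kappa_J^p\int_K|T\phi_Q|^pu\,d\mu.
\]
For $J\in\mathcal J$ the intervals $K(J)\subset J^\flat$ are disjoint. Summing, and using $\|T\phi_Q\|_{p,u}^p\lesssim u(Q)$, we get for every $\varepsilon>0$
\[
D_Q^p\lesssim\frac{\|C\phi_Q\|_{p,v}^p}{u(Q)}+\varepsilon^p+\sum_{J:\,\kappa_J>\varepsilon}\kappa_J^p\,u(K(J))\,\frac{|\ang{T\phi_Q}_{K(J)}|^p}{u(Q)}.
\]
Letting $\varepsilon$ decrease to $\sup_J\kappa_J$ gives $D_Q\lesssim\|C\|$. In the compact case the sum is finite for each $\varepsilon>0$. By \eqref{weak}, both the sum and the first term then tend to zero as $Q\to\infty$.
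\end{proof}

\begin{lemma}\label{zero}
We have $\sup_QO_Q\lesssim\|C\|$. In the compact case, $(O_Q)\in c_0(\D)$.
\end{lemma}

\begin{proof}
Write $\Omega_F=\ang{|b-\ang b_F|}_F$. Starting from $Q$, build a sparse family $\F$ in which the children of $F$ are the maximal $F'\subsetneq F$ with $\ang{|b-\ang b_F|}_{F'}>2\Omega_F$. Put
\[
g_F=(b-\ang b_F)\1_{G_F}+\sum_{F'}(\ang b_{F'}-\ang b_F)\1_{F'},
\]
where $F'$ runs over the $\F$-children of $F$. Almost every point lies in finitely many members of $\F$, so $(b-\ang b_Q)\1_Q=\sum_Fg_F$ a.e.

By martingale convergence, $|g_F|\le2\Omega_F$ a.e.\ on $G_F$. Let $F'$ be an $\F$-child of $F$ and $J=\widehat{F'}$. By maximality, $\ang{|b-\ang b_F|}_J\le2\Omega_F$. If $F'=J^\sharp$, it follows that $|g_F|\le4\Omega_F$ on $F'$. If $F'=J^\flat$, then $|g_F|\le2\Omega_F+|\Delta_Jb|$ on $F'$. Using Lemma \ref{basic}(3), we obtain
\[
\|g_F\|_{p,v}^p\lesssim\Omega_F^p\,v(F)+D_F^p\,u(F)\lesssim(O_F^*+D_F)^p\,u(F).
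\]
Lemma \ref{pyth} now gives
\begin{equation}\label{sum}
O_Q^p\lesssim\frac1{u(Q)}\sum_{F\in\F}(O_F^*+D_F)^p\,u(F).
\end{equation}
Since $\sum_\F u(F)\lesssim u(Q)$, the first claim follows from \eqref{have} and Lemma \ref{jumps}.

In the compact case, $\mathcal G=\{F\in\D:O_F^*+D_F>\varepsilon\}$ is finite. By \eqref{sum},
\[
O_Q^p\lesssim\varepsilon^p+\frac{\|C\|^p}{u(Q)}\sum_{F\in\mathcal G\cap\D(Q)}u(F).
\]
The last term tends to zero as $Q\to\infty$, because $u(F^{(k)})\to\infty$ for each fixed $F$. Indeed, if $R\subset P$ and $\mu(P)\ge2\mu(R)$, then $u(P\setminus R)\gtrsim u(P)$ by \eqref{Ap}, so $u$ grows by a fixed factor whenever $\mu$ doubles.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
The upper bound and the sufficiency for compactness are in Proposition \ref{upper}. For the converse, duality lets us assume $t\ge1$. Lemma \ref{beta} controls $\beta$, and Lemma \ref{off} applied to $T^*$ controls $O^*$. Finally, $O$ is controlled by Lemma \ref{off} if $s\ge1$ and by Lemma \ref{zero} if $s=0$.
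\end{proof}

\section{Unweighted commutators: the sharp class of measures}\label{s4}

From now on $u=v=1$. Then $\|h_Q\|_p\sim m(Q)^{1/p-1/2}$, and \eqref{cQ} gives
\begin{equation}\label{light}
|c_Q(b)-\ang b_{Q^\flat}|\le2\|b\|_{\bmo_1}.
\end{equation}

\subsection{Proof of Theorem \ref{C}}
The following lemma is in the spirit of \cite{LSMP}. We include a short proof.

\begin{lemma}\label{ros}
If $p>2$ and $m(J)\lesssim m(K)$ for all $(J,K)\in\Pa$, then $T$ is bounded on $L^p(\mu)$.
\end{lemma}

\begin{proof}
We use the Burkholder--Rosenthal inequality \cite{Bu}: for martingale differences $d_n$ and $p\ge2$,
\[
\Big\|\sum d_n\Big\|_p^p\sim\sum\|d_n\|_p^p+\Big\|\Big(\sum\mathbb E_{n-1}|d_n|^2\Big)^{1/2}\Big\|_p^p.
\]
Fix $k\ge0$ and split $f=\sum x_Rh_R\in\V$ according to the generation of $R$ modulo $k+1$. By Theorem \ref{known}, $\|f\|_p$ is comparable to the sum of the norms of the pieces. Within a piece, the sum over one generation is a martingale difference relative to the partition $k$ generations above it. Hence
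\[
\|f\|_p^p\sim_k\sum_R|x_R|^p\|h_R\|_p^p+\int\Big(\sum_Q\frac{\1_Q}{\mu(Q)}\sum_{R\in\D_k(Q)}|x_R|^2\Big)^{p/2}d\mu.
\]
Apply this to $f$ with $k=s$ and to $Tf$ with $k=t$. The second term for $Tf$ is dominated by that for $f$, by Cauchy--Schwarz. So is the first, because $\|h_K\|_p\lesssim\|h_J\|_p$ on $\Pa$.
\end{proof}

Every Haar shift is bounded on $L^2(\mu)$, so the case $p=2$ follows from Theorem \ref{A}. For $p\ne2$, duality lets us assume $p>2$. Then (1)$\Rightarrow$(2) is Lemma \ref{ros} for $T$ and $T^*$, and (2)$\Rightarrow$(3) is Theorem \ref{A}. Assume (3).

\emph{Step 1: $m(J)\lesssim m(K)$ on $\Pa$.} Let $(J,K)\in\Pa$ with $m(K)\le m(J)/8$, and take $b=\1_{K^\flat}$. Then $c_K(b)\ge\frac12$, while
\[
c_J(b)\le\|h_J\|_\infty^2\,\mu(K^\flat)\le2m(K)/m(J)\le\tfrac14.
\]
The right side of \eqref{formula} is at most $2$. By \eqref{entry},
\[
1\lesssim\|h_J\|_p\|h_K\|_{p'}\sim(m(K)/m(J))^{1/2-1/p}.
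\]
This proves Step 1. In particular, $T$ is bounded on $L^p(\mu)$ by Lemma \ref{ros}.

\emph{Step 2: $m(K)\lesssim m(J)$ on $\Pa$.} Suppose not. Let $d$ be the graph distance in the dyadic tree and $N=s+t$. Fix a large integer $L$ and a small $\eta>0$. Below, $o(1)$ tends to zero with $\eta$, for fixed $L$, uniformly in the intervals involved.

Choose $(J_0,K_0)\in\Pa$ with $m(J_0)/m(K_0)$ very small, and let $\mathcal B=\{I:d(I,J_0)\le L+N+2\}$. The cardinality of $\mathcal B$ depends only on $L$ and $N$. If the ratio is small enough, the pigeonhole principle gives $\theta$ such that
\[
2m(J_0)\le\theta<\theta/\eta\le m(K_0),\qquad\mu(I)\notin(\theta,\theta/\eta)\quad\text{for all }I\in\mathcal B.
\]
Call $I$ \emph{tiny} if $\mu(I)\le\theta$. Define the finite sum
\[
b=\sum_{E\text{ maximal tiny}}\psi(E)\1_E,\qquad\psi(E)=\max\{L-d(E,J_0),0\}.
\]
If $\psi(E)>0$, then $\widehat E\in\mathcal B$, so $\mu(\widehat E)\ge\theta/\eta$. Hence $\ang{|b|^p}_I=o(1)$ for every interval $I$ that is not tiny. On tiny intervals $b$ is constant. Thus $\|b\|_{\bmo_p}=o(1)$, and by \eqref{light},
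\[
c_I(b)=\begin{cases}\psi(E_I)+o(1)&\text{if $I^\flat$ is tiny},\\ o(1)&\text{otherwise},\end{cases}
\]
where $E_I$ is the maximal tiny interval containing $I^\flat$.

Let $(J,K)\in\Pa$. The path from $J^\flat$ to $K^\flat$ has length at most $N+2$. It passes through every interval that contains exactly one of its endpoints. There are three cases.

If neither endpoint is tiny, then $c_J(b)-c_K(b)=o(1)$.

If both are tiny, then either $E_J=E_K$ or both $E_J$ and $E_K$ lie on the path. So $|c_J(b)-c_K(b)|\le N+2+o(1)$.

Otherwise $\{J,K\}=\{I_1,I_2\}$, where $I_1^\flat$ is tiny and $I_2^\flat$ is not, and $E_{I_1}$ lies on the path. If $\psi(E_{I_1})=0$, the difference is again $o(1)$. If $\psi(E_{I_1})>0$, call the pair \emph{exceptional}. The whole path then lies in $\mathcal B$, so $\mu(I_2^\flat)\ge\theta/\eta$ and $m(I_1)\le2\eta\,m(I_2)$. For small $\eta$, Step 1 forces $I_1=J$. The rank one term of $[T,\Lambda_b]$ corresponding to this pair therefore has norm at most
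\[
(L+1)\|h_J\|_{p'}\|h_K\|_p\lesssim L\,(m(J)/m(K))^{1/2-1/p}=o(1).
\]

The number of exceptional pairs is bounded in terms of $L$ and $N$. Applying Lemma \ref{schur} to the other pairs, and then Proposition \ref{upper}, we get $\|[T,b]\|\le C_0+o(1)$ with $C_0$ independent of $L$.

On the other hand, $J_0^\flat$ is tiny and $K_0^\flat$ is not. So $E_{J_0}$ lies on the path between them, and $d(E_{J_0},J_0)\le N+1$. Hence $|c_{J_0}(b)-c_{K_0}(b)|\ge L-N-1-o(1)$. For large $L$ this contradicts \eqref{formula}. \qed

\subsection{Proof of Corollary \ref{Dcor}}
For $\Sh$ we have $\Pa=\{(\widehat Q,Q):Q\in\D\}$, so the first claim is Theorem \ref{C}. Now let $\mu$ be balanced and $T$ non-degenerate. Then \eqref{formula} holds, and we may assume $t\ge1$. By the triangle inequality, $\sup_\Pa|c_J(b)-c_K(b)|\le N\sup_Q|c_Q(b)-c_{\widehat Q}(b)|$. It remains to show that
\[
|c_Q(b)-c_{\widehat Q}(b)|\lesssim\|b\|_{\bmo_1}+\sup_\Pa|c_J(b)-c_K(b)|.
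\]
Suppose $R\subset P^\flat$ lies at most $N$ generations below $P$. Then $\mu(R^\flat)\sim m(R)\sim m(P)\sim\mu(P^\flat)$, so $|\ang b_{R^\flat}-\ang b_{P^\flat}|\lesssim\|b\|_{\bmo_1}$. By \eqref{light},
\begin{equation}\label{near}
|c_R(b)-c_P(b)|\lesssim\|b\|_{\bmo_1}.
\end{equation}
Let $P=\widehat Q$. If $Q=P^\flat$, we are done by \eqref{near}. If $Q=P^\sharp$, choose $J\in\D_s(P)$ and $K\in\D_t(P)$ as follows. Take $J=P$ if $s=0$, and $J\subset P^\flat$ otherwise. Take $K=Q$ if $t=1$, and $K\subset Q^\flat$ otherwise. This pair is crossing, and \eqref{near} gives $|c_J(b)-c_P(b)|+|c_K(b)-c_Q(b)|\lesssim\|b\|_{\bmo_1}$. \qed

\subsection{Two examples}
We use variants of a measure from \cite{LSMP}. Let $I_k=[0,2^{-k})$ and $E_k=I_{k-1}\setminus I_k$. Both measures below are Lebesgue measure outside $I_0$ and satisfy
\[
\mu(I_k)=\frac1{k+1},\qquad\mu(E_k)=\frac1{k(k+1)}.
\]
Then $m(I_{k-1})=(k+1)^{-2}$ and $h_{I_{k-1}}=k\1_{E_k}-\1_{I_k}$. The symbols have the form $b=\sum_{k\ge1}\lambda_k\1_{E_k}$.

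The first example shows that the dependence on $p$ found in \cite{DLWW} persists for balanced measures.

\begin{proposition}
There is a balanced measure such that, for each $q\ge2$, some symbol $b$ makes $[\Sh,b]$ bounded on $L^p(\mu)$ exactly when $q'\le p\le q$.
\end{proposition}

\begin{proof}
Let $\mu$ be uniform on each $E_k$. It is balanced, since $m(E_k)=\mu(E_k)/4\sim k^{-2}$. Take
\[
\lambda_k=\max_{n\ge1}\big(2^{n/(q+1)}-|k-2^n|\big)_+.
\]
The $n$-th tent contributes about $2^{n(r+1)/(q+1)}4^{-n}$ to $\int|b|^r\,d\mu$. Hence $\sup_k\ang{|b|^r}_{I_k}<\infty$ exactly when $r\le q$, and so $b\in\bmo_r$ exactly when $r\le q$.

By \eqref{light}, $c_Q(b)=\lambda_k+O(1)$ if $Q=I_{k-1}$ or $Q\subset E_k$, and $c_Q(b)=O(1)$ for all other $Q$. Since $|\lambda_{k+1}-\lambda_k|\le1$, the differences $c_Q(b)-c_{\widehat Q}(b)$ are bounded. Apply Corollary \ref{Dcor}.
\end{proof}

\begin{proposition}\label{ex2}
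There are a measure $\mu$ and a symbol $b\notin\bmo_1$ such that $\Sh$ and $[\Sh,b]$ are bounded on $L^p(\mu)$ for every $1<p<2$.
\end{proposition}

\begin{proof}
On $E_k$ let $\mu$ have constant density $2^{-k}$, with the remaining mass placed at the point $2^{-k}$. Then $m(Q)\sim2^{-k}|Q|$ for $Q\subset E_k$. Consequently $m(Q)\lesssim m(\widehat Q)$ for all $Q$. By Lemma \ref{ros} applied to $\Sh^*$, the shift $\Sh$ is bounded on $L^p(\mu)$ for $1<p<2$.

Take $\lambda_k=(\log k)^2$, so that $b\in L^r(\mu)$ for all $r<\infty$. The sets $I_k\setminus I_{2k}$ and $I_{4k}$ each carry a fixed proportion of $\mu(I_k)$. The values of $b$ on them differ by at least $\lambda_{4k}-\lambda_{2k}$, which tends to infinity. Hence $b\notin\bmo_1$.

Write $\Sh=\sum_Q\Sh_Q$ with $\Sh_Qf=\ang{f,h_Q}(h_{Q_-}-h_{Q_+})$. If $Q\subset E_k$ or $Q\cap I_0=\emptyset$, then $b$ is constant on $Q$ and $[\Sh_Q,b]=0$. If $Q=[0,2^j)$ with $j\ge1$, the kernel of $\Sh_Q$ is $O(2^{-j})$ and supported in $Q\times Q$. Then $\|[\Sh_Q,b]\|\lesssim2^{-j/p}\|b\|_p+2^{-j/p'}\|b\|_{p'}$, which is summable.

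The remaining terms add up to $U-\sum_{k\ge1}V_k$, where
\[
Uf=\sum_{k\ge1}\ang{f,h_{I_{k-1}}}h_{I_k},\qquad V_kf=\ang{f,h_{I_{k-1}}}h_{E_k}.
\]
We have
\[
\|[V_k,b]\|=\|h_{E_k}\|_p\|(b-\lambda_k)h_{I_{k-1}}\|_{p'}\lesssim4^{-k(1/p-1/2)}k(1+\lambda_k),
\]
which is summable because $p<2$.

The operator $U$ is bounded on $L^2(\mu)$. Its kernel on $E_i\times E_j$ is a finite sum, equal to
\[
0\ \ (i=1),\qquad-2\ \ (2\le i\le j),\qquad j^2+2j-1\ \ (i=j+1),\qquad-1\ \ (i>j+1).
\]
So the kernel of $[U,b]$ is bounded in modulus by
\[
2\big(|b(x)|+|b(y)|\big)\1_{I_0\times I_0}(x,y)+\sum_j2j^2|\lambda_{j+1}-\lambda_j|\,\1_{E_{j+1}\times E_j}(x,y).
\]
The first term defines a bounded operator because $b\in L^p\cap L^{p'}$. The second does because $\mu(E_j)\sim j^{-2}$ and the differences $\lambda_{j+1}-\lambda_j$ are bounded.
\end{proof}

\subsection{Final remarks and open questions}
\begin{enumerate}
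\item For $p\ne2$ and measures outside the class of Theorem \ref{C}, we have shown that \eqref{formula} fails, but we do not have a substitute. By Proposition \ref{ex2}, a substitute for $\Sh$ cannot in general include any $\bmo_r$ condition.
\item We have not tracked the dependence on the weight characteristics. It would be interesting to find the sharp dependence in Theorem \ref{A}, as was done for the shifts themselves in \cite{GL}.
\item Our results, like the characterization in \cite{DLWW}, are one-dimensional. In $\mathbb R^n$ the numbers $c_Q(b)$ become the matrices $\Delta_Qb\Delta_Q$, and the coefficient condition would have to be reformulated.
\end{enumerate}

\end{document}
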